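\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{^{\otimes n}}

\begin{document}

\title{The Optimal Error of Quantum Broadcasting and its Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-broadcasting theorem says that noncommuting density matrices cannot be shared perfectly between two receivers, but it does not say how large the error must be. We determine this error for many copies, in finite or infinite dimension. For any two noncommuting states, the least trace-distance error of broadcasting $n$ copies decays with exactly the quantum Chernoff exponent. Under an explicit condition, met for instance by every finite set of pairwise noncommuting states with a common support, its ratio to the minimum error of state discrimination tends to one. Measuring the state and preparing it anew is then asymptotically optimal already for two receivers. Both results follow from a dimension-free single-shot inequality. For Gaussian phase-space distributions, we locate the crossover to classical behavior at $n\sim\hbar^{-2}$, up to a logarithm.
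\end{abstract}

\maketitle

The limits on copying are among the basic facts that separate quantum from classical information. Distinct nonorthogonal pure states cannot be cloned \cite{noClo}, and noncommuting mixed states cannot be broadcast, that is, reproduced as both marginals of a joint state \cite{BCFJS,Lindblad}. Kalev and Hen \cite{KH} used relative entropy to treat arbitrary density matrices, and related the theorem to its classical analogue \cite{DPP}. It has since been extended to general probabilistic theories \cite{BBLW} and to von Neumann algebras \cite{vN}.

Much less is known about the size of the unavoidable error. Entropic inequalities restrict approximate broadcasting \cite{LW,Piani}, but do not determine the optimum. Optimal machines are known for two pure states \cite{pure} and for symmetric families of mixed states \cite{sym}. Recent work gives the copy complexity \cite{copy} and, for generic spectra, the asymptotic fidelity \cite{FW} of universal mixed-state cloning. There, however, the output must approximate a product state, a demand that even commuting states fail to meet. Finally, broadcasting reduces to measurement and preparation when the number of receivers tends to infinity \cite{many}. For two receivers and a general pair of mixed states, we know of no result that fixes even the exponential order of the many-copy error.

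Here we find that order for every noncommuting pair, and the exact leading term for a large class of finite families. The proofs need no assumption on dimension or on the finiteness of any entropy. We then follow the error into the classical limit.

Consider a source that emits one of $k\ge2$ density matrices $\rho_i$ on a separable Hilbert space, with probabilities $w_i>0$. A broadcasting machine is a channel $\Lambda$ with $m\ge2$ output systems. Denoting its marginals by $\Lambda_r$, we define the error of receiver $r$ and the optimal error by
\begin{equation}\label{eq:eps}
\delta_r=\sum_i \frac{w_i}{2}\|\Lambda_r(\rho_i)-\rho_i\|_1,\quad
\eps=\inf_\Lambda\max_r\delta_r .
\end{equation}
For positive trace-class operators $A_i$, let
\begin{equation}
E(A_1,\dots,A_k)=\inf_{\{M_i\}}\sum_i\Tr A_i(1-M_i),
\end{equation}
the infimum running over measurements (POVMs). Then $E=E(w_1\rho_1,\dots,w_k\rho_k)$ is the minimum probability of misidentifying the state. For two operators the infimum is attained by a projective measurement \cite{Helstrom}. A machine may guess $i$ and prepare the guessed state for every receiver, so $\eps\le E$. For commuting states this is wasteful, since copying in a common eigenbasis gives $\eps=0$.

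We write $\eps_n$ and $E_n$ for the errors of the family $\rho_i\on$. Thus the machine is given $n$ copies, and each receiver is to obtain all $n$.

Our argument compares two overlaps, defined for $0<s<1$ by
\begin{align}
Q_s(A,B)&=\Tr A^sB^{1-s},\nonumber\\
R_s(A,B)&=\Tr\big[(A^{s/2}B^{(1-s)/2})^2\big].
\end{align}
These are the trace functionals of the $\alpha$-$z$ R\'enyi divergences with $z=1$ and $z=2$ \cite{AD}. Both are finite by H\"older's inequality and multiplicative under tensor products. Both acquire the factor $w^sw'^{1-s}$ under $(A,B)\to(wA,w'B)$. Since
\begin{align}\label{eq:Rnorm}
R_s(A,B)&=\|A^{s/4}B^{(1-s)/2}A^{s/4}\|_2^2\nonumber\\
&=\|B^{(1-s)/4}A^{s/2}B^{(1-s)/4}\|_2^2,
\end{align}
operator monotonicity of fractional powers shows that $R_s$ is nondecreasing in each argument. Expanding the Hilbert--Schmidt norm of a commutator gives
\begin{equation}\label{eq:gap}
Q_s-R_s=\tfrac12\big\|[A^{s/2},B^{(1-s)/2}]\big\|_2^2 ,
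\end{equation}
so $R_s<Q_s$ exactly when $A$ and $B$ do not commute. We put
\begin{gather}
Q=\max_{i\ne l}\inf_sQ_s(\rho_i,\rho_l),\quad
R=\max_{i\ne l}\inf_sR_s(\rho_i,\rho_l),\nonumber\\
\kappa=\max_{i\ne l}\inf_sR_s(w_i\rho_i,w_l\rho_l).
\end{gather}
For two states, $-\ln Q$ is the quantum Chernoff distance \cite{Aud,NS}. We shall prove three statements, each valid for every $m\ge2$.

(I) {\it Every finite family of density matrices satisfies}
\begin{equation}\label{eq:I}
E-8k^{3/4}\kappa^{1/12}E^{11/12}\le\eps\le E .
\end{equation}

(II) {\it If $R<Q$, then}
\begin{equation}\label{eq:II}
\lim_{n\to\infty}\eps_n/E_n=1 ,
\end{equation}
{\it exponentially fast and uniformly in $m$. This covers all pairwise noncommuting families with a common support, and all families of distinct pure states that are not mutually orthogonal.}

(III) {\it Any two noncommuting density matrices satisfy}
\begin{equation}\label{eq:III}
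\lim_{n\to\infty}-\frac1n\ln\eps_n=-\ln Q<\infty .
\end{equation}

The no-broadcasting theorem for arbitrary density matrices is contained in (III): if $\Lambda$ were a perfect machine, $\Lambda\on$ would give $\eps_n=0$.

We begin with a task easier than broadcasting, in which one receiver is to obtain the state and the other only a guess of its label. Such a device is described by positive maps $\mathcal I_1,\dots,\mathcal I_k$, one for each guess, whose sum preserves the trace. For later use, we allow arbitrary input states $\tau_i$ and positive weights $w_i$ that need not sum to one. With $\rho_i'=\sum_j\mathcal I_j(\tau_i)$, the guessing error and the disturbance are
\begin{equation}
\eta=\sum_{i\ne j}w_i\Tr\mathcal I_j(\tau_i),\quad
\delta=\sum_i\frac{w_i}{2}\|\rho_i'-\rho_i\|_1 .
\end{equation}
We claim that $E_{\rm in}=E(w_1\tau_1,\dots,w_k\tau_k)$ obeys
\begin{equation}\label{eq:key}
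\sqrt{E_{\rm in}}\le\sqrt\delta+
\big[5k^{3/2}\kappa^{1/6}(\eta+\delta)^{5/6}\big]^{1/2},
\end{equation}
where $\kappa$ refers to the target states $\rho_i$. The idea is that an undisturbed output could be measured again to correct a wrong guess. When $\kappa$ is small, the corrected guess would be better than the input allows. The proof has three steps.

First, we separate out the disturbance. Let $Z_{ij}=w_i\mathcal I_j(\tau_i)$, and let $\Delta_i$ be the positive part of $w_i(\rho_i'-\rho_i)$, so that $\sum_i\Tr\Delta_i=\delta$. The row operators
\begin{equation}
W_i=(Z_{i1}^{1/2},\dots,Z_{ik}^{1/2}),\quad
S_i=(\sqrt{w_i\rho_i},\sqrt{\Delta_i})
\end{equation}
satisfy $W_iW_i^\dag=w_i\rho_i'\le S_iS_i^\dag$. By Douglas' lemma \cite{Douglas}, this implies $W_i=S_iL_i$ with $\|L_i\|\le1$. The two entries of $S_i$ therefore give a decomposition $Z_{ij}^{1/2}=G_{ij}+B_{ij}$ with
\begin{equation}\label{eq:split}
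\sum_jG_{ij}G_{ij}^\dag\le w_i\rho_i,\qquad
\sum_{i,j}\|B_{ij}\|_2^2\le\delta .
\end{equation}
Set $A_{ij}=G_{ij}G_{ij}^\dag$, $h_j=\sum_{i\ne j}\Tr A_{ij}$ and $h=\sum_jh_j$. By the triangle inequality for the Hilbert--Schmidt norm,
\begin{equation}\label{eq:h}
h\le(\sqrt\eta+\sqrt\delta)^2\le2(\eta+\delta).
\end{equation}
Suppose that after the guess $j$ we measure the output with a POVM $\{M_{i|j}\}_i$. The whole procedure is a measurement of the input, with error $\sum_{i,j}\|(1-M_{i|j})^{1/2}Z_{ij}^{1/2}\|_2^2$. Applying the triangle inequality again and optimizing the POVMs, we get
\begin{equation}\label{eq:branch}
\sqrt{E_{\rm in}}\le\sqrt\delta+\Big[\sum_jE(A_{1j},\dots,A_{kj})\Big]^{1/2}.
\end{equation}

Secondly, we bound the pairwise errors at fixed $j$. Positive trace-class operators obey \cite{Aud,Ogata}
\begin{equation}\label{eq:Aud}
E(A,B)\le Q_s(A,B),\qquad 0<s<1 .
\end{equation}
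We use this at $s/2$, followed by the Cauchy--Schwarz inequality and (\ref{eq:Rnorm}):
\begin{align}
E(A,B)&\le\Tr\big[B^{(1-s)/4}A^{s/2}B^{(1-s)/4}\,B^{1/2}\big]\nonumber\\
&\le\big[R_s(A,B)\Tr B\big]^{1/2}.
\end{align}
Of two distinct labels $i,l$, at least one, say $l$, differs from $j$, and then $\Tr A_{lj}\le h_j$. Monotonicity of $R_s$ and (\ref{eq:split}) now give
\begin{equation}\label{eq:pair}
E(A_{ij},A_{lj})\le\sqrt{\kappa h_j}\qquad(i\ne l).
\end{equation}

Thirdly, we combine the pairwise tests, still at fixed $j$. General reductions of this kind are known \cite{Li,pairwise}, but an elementary one suffices here. Let $\Pi_{il}=1-\Pi_{li}$ be the projection for the outcome $l$ in an optimal test between $A_{ij}$ and $A_{lj}$. For $\theta>0$, let $T_i$ be the spectral projection of $H_i=\sum_{l\ne i}\Pi_{il}$ for the interval $[0,\theta^2]$. Since $1-T_i\le H_i/\theta^2$, Eq.~(\ref{eq:pair}) gives
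\begin{equation}
\sum_i\Tr A_{ij}(1-T_i)\le\frac{k^2\sqrt{\kappa h_j}}{2\theta^2}.
\end{equation}
From $\Pi_{il}\le H_i$ we have $\|\Pi_{il}T_i\|\le\theta$, and so
\begin{equation}
\|T_iT_l\|=\|T_i(\Pi_{il}+\Pi_{li})T_l\|\le2\theta\quad(i\ne l).
\end{equation}
The norm of $\sum_{i\ne j}T_i$ equals that of the block matrix $(T_iT_l)_{i,l\ne j}$, which is at most $\omega=1+2(k-2)\theta$. Hence
\begin{align}
M_i&=\omega^{-1}(1-T_j)T_i(1-T_j)\quad(i\ne j),\nonumber\\
M_j&=1-\sum_{i\ne j}M_i
\end{align}
is a POVM with $M_j\ge T_j$. For $i\ne j$, expanding the product gives $(1-T_j)T_i(1-T_j)\ge T_i-4\theta$. Division by $\omega$ costs at most a further $\omega-1$, so $M_i\ge T_i-2k\theta$. It follows that
\begin{equation}
E(A_{1j},\dots,A_{kj})\le\frac{k^2\sqrt{\kappa h_j}}{2\theta^2}+2k\theta h_j .
\end{equation}
We sum over $j$, use $\sum_j\sqrt{h_j}\le\sqrt{kh}$, and choose $\theta=k^{1/2}(\kappa/h)^{1/6}$, or $\theta\to0$ if $\kappa h=0$. The sum is at most $\frac52k^{3/2}\kappa^{1/6}h^{5/6}$. With (\ref{eq:h}) and (\ref{eq:branch}), this proves (\ref{eq:key}).

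Now take a broadcasting machine. Let its second receiver make a nearly optimal measurement for the states $\rho_i$, and discard any further receivers. The result is a device of the above kind with
\begin{equation}\label{eq:reduce}
\delta=\delta_1,\qquad\eta\le E+\delta_2 ,
\end{equation}
up to an arbitrarily small excess in $\eta$. Put $\tau_i=\rho_i$ and let the machine approach the optimum. As $\eps\le E$, Eq.~(\ref{eq:key}) becomes
\begin{equation}
\sqrt E-\sqrt\eps\le\big[5k^{3/2}\kappa^{1/6}(3E)^{5/6}\big]^{1/2}.
\end{equation}
Multiplying by $\sqrt E+\sqrt\eps\le2\sqrt E$ proves (I).

To pass to many copies we need a lower bound on $E_n$, for which we recall the method of Nussbaum and Szko\l a \cite{NS}. Let $\rho$ and $\sigma$ be nonorthogonal states, with eigenbases $|\phi_y\rangle$, $|\phi'_z\rangle$ and eigenvalues $\lambda_y$, $\lambda'_z$. Define the probability distributions
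\begin{equation}
f(y,z)=\lambda_y|\langle\phi_y|\phi'_z\rangle|^2,\quad
g(y,z)=\lambda'_z|\langle\phi_y|\phi'_z\rangle|^2 .
\end{equation}
For any projection $\Pi$, the squared moduli of $\langle\phi_y|\Pi|\phi'_z\rangle$ and $\langle\phi_y|1-\Pi|\phi'_z\rangle$ add up to at least $\frac12|\langle\phi_y|\phi'_z\rangle|^2$. Applied to tensor powers, this gives
\begin{equation}\label{eq:NS}
E(w\rho\on,w'\sigma\on)\ge\tfrac12\sum\min(wf\on,w'g\on).
\end{equation}
The function $\psi(s)=\ln Q_s(\rho,\sigma)=\ln\sum f^sg^{1-s}$ is smooth and convex on $(0,1)$, and is bounded below by $\ln\sum\min(f,g)$. Under the distribution $\pi_s=f^sg^{1-s}/Q_s$, the variables $\ln(\pi_s/f)$ and $\ln(\pi_s/g)$ have the finite means
\begin{equation}
a(s)=-\psi-(1-s)\psi',\qquad b(s)=-\psi+s\psi' .
\end{equation}
Let $u>a(s)$ and $u'>b(s)$. By the law of large numbers, both $e^{nu}f\on$ and $e^{nu'}g\on$ exceed $\pi_s\on$ on a set whose $\pi_s\on$-probability tends to one. Therefore
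\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}E(e^{nu}\rho\on,e^{nu'}\sigma\on)\ge\tfrac12 .
\end{equation}
Furthermore, with $\xi=-\inf_s\psi(s)$,
\begin{equation}\label{eq:diag}
\inf_s\max\{a(s),b(s)\}\le\xi .
\end{equation}
Indeed, $a=b=\xi$ at a zero of $\psi'$. If $\psi'>0$ throughout, then $a(s)\le\xi$ and $b(s)\le\xi+s\psi'(\frac12)$ for $s<\frac12$, and we let $s\to0$. The case $\psi'<0$ is symmetric.

The error of identifying one of $k$ states is at least the error for any weighted pair among them. Applying (\ref{eq:lower}) and (\ref{eq:diag}) to a pair that attains $Q$, we obtain $E_n\ge Q^ne^{-o(n)}$. On the other hand, the value of $\kappa$ for $n$ copies obeys $\kappa_n\le R^n$. Thus (I) gives
\begin{equation}
0\le1-\eps_n/E_n\le(R/Q)^{n/12}e^{o(n)},
\end{equation}
which is (\ref{eq:II}). By (\ref{eq:gap}), the condition $R<Q$ holds whenever each pair attaining $Q$ is noncommuting and has its minimum over $s$ inside $(0,1)$. For states with a common support such a minimum exists, because $Q_s\le1$ and $Q_s\to1$ at both ends. For pure states it exists because $Q_s$ is constant. This proves (II). The same limit holds with infidelity in place of trace distance \cite{fid}.

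Two extensions follow from (\ref{eq:key}) when $R<Q$. The first is that copying out the label alone already causes the full disturbance. If a device acting on $\rho_i\on$ guesses with error $\eta\le e^{nt}E_n$, where $0\le t<\frac15\ln(Q/R)$, then $\delta\ge(1-o(1))E_n$. Indeed, for $\delta\le E_n$ the bracket in (\ref{eq:key}) is $o(E_n)$. This gives a sharp asymptotic form, for mixed states, of the information--disturbance trade-off known for two pure states \cite{disturb}.

The second is that a small linear surplus of copies does not change the best strategy. Let $k=2$, and give the machine $N$ copies, with $n\le N\le\lambda n$, while each receiver asks for $n$. Choose $\lambda>1$ so that $R^{1/6}Q^{5/6}<Q^\lambda$. Measuring and preparing achieves an error of at most $E_N$. For any machine that does as well, (\ref{eq:Aud}) and (\ref{eq:reduce}) give $\eta+\delta=O(Q^n)$, so the bracket in (\ref{eq:key}) is $o(E_N)$. The optimal error is therefore $(1-o(1))E_N$.

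It remains to treat noncommuting pairs with $R=Q$, for which (\ref{eq:II}) can fail. Take noncommuting qubit states with $c\hat\sigma\le\hat\rho$, $0<c<1$, and the equiprobable qutrit states $\rho=\hat\rho\oplus0$ and $\sigma=c\hat\sigma\oplus(1-c)$. Then $E_n=c^n/2$. Let a two-receiver machine test whether all $n$ systems lie in the qubit subspace. If so, it passes them to a random receiver and prepares $\rho\on$ for the other. If not, the input was $\sigma\on$, and the machine prepares the known post-measurement state for both. This gives $\eps_n\le E_n/2$.

The exponent, however, has no exceptions. We prove a stronger statement, in which the errors on the two states are counted separately. {\it Let $[\rho,\sigma]\ne0$ and $0<s<1$. Measuring and preparing broadcasts $\rho\on$ and $\sigma\on$ with trace-distance errors at most $e^{-na(s)}$ and $e^{-nb(s)}$. If $a'>a(s)$ and $b'>b(s)$, then for large $n$ no machine achieves the errors $e^{-na'}$ and $e^{-nb'}$ at two receivers.} The optimal trade-off is thus the quantum Hoeffding curve $(a(s),b(s))$ of hypothesis testing \cite{Hoeffding}.

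To see this, give the two states the weights $e^{n(a+t)}$ and $e^{n(b+t)}$. Since $sa+(1-s)b=-\psi$, Eq.~(\ref{eq:Aud}) and the scaling of $R_s$ give
\begin{equation}
E\le e^{nt},\qquad\kappa\le e^{nt}(R_s/Q_s)^n .
\end{equation}
At $t=0$, the first bound provides a test with errors at most $e^{-na}$ and $e^{-nb}$, which proves the first assertion. For the second, use (\ref{eq:gap}) to choose
\begin{equation}
0<t<\min\{a'-a,\ b'-b,\ \tfrac16\ln(Q_s/R_s)\}.
\end{equation}
If the supposed machines existed for infinitely many $n$, their weighted errors $\delta_1,\delta_2$ would tend to zero. Equations (\ref{eq:key}) and (\ref{eq:reduce}) would then imply
\begin{equation}
\sqrt E\le o(1)+O\Big(\big[e^{nt}(R_s/Q_s)^{n/6}\big]^{1/2}\Big)\to0,
\end{equation}
contradicting (\ref{eq:lower}). In view of (\ref{eq:diag}), it follows that $\eps_n\ge Q^ne^{-o(n)}$. Since also $\eps_n\le E_n\le Q^n$, the proof of (III) is complete. Equation (\ref{eq:III}) extends to any finite family in which some pair attaining $Q$ is noncommuting, by the multiple Chernoff bound $E_n\le Q^ne^{o(n)}$ \cite{Li,pairwise}.

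We now turn to the classical limit. Liouville dynamics forbids exact broadcasting of phase-space densities \cite{DPP}, but Walker and Braunstein showed that the error can be made arbitrarily small \cite{WB}. The classical value of $\eps_n/E_n$ is therefore zero, whereas its quantum limit is one. We locate the transition between the two in a Gaussian model.

Following Ref.~\cite{KH}, we assign to a classical density $P$ the state
\begin{equation}
\rho=\int dx\,dp\,P(x,p)|\alpha\rangle\langle\alpha|,\quad
\alpha=\frac{x+ip}{\sqrt{2\hbar}},
\end{equation}
where $|\alpha\rangle$ is a coherent state. Let $P_\pm$ be equiprobable isotropic Gaussians with variance $v>0$ in each variable, centered at $(\pm D/2,0)$ with $D>0$. {\it For fixed $v$ and $D$, as $\hbar\to0$ with $n=n(\hbar)\ge1$,}
\begin{equation}\label{eq:cross}
\frac{\eps_n}{E_n}\to
\begin{cases}
0&\text{if }n\hbar^2\to0,\\
1&\text{if }n\hbar^2/\ln(1/\hbar)\to\infty ,
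\end{cases}
\end{equation}
{\it uniformly in $m$.} We first derive the second line from (I), and then construct a machine for the first.

The states $\rho_\pm$ are displaced thermal states with Boltzmann factor $e^{-\beta}$, where $\beta=\ln(1+\hbar/v)$. They are related by $\rho_+=e^{iK}\rho_-e^{-iK}$ with $K=-D\hat p/\hbar$. Writing $d^2=D^2/2\hbar$, the thermal correlation function of $K$ is
\begin{equation}
\Gamma(s)=\Tr\rho_-^{1-s}K\rho_-^sK
=d^2\,\frac{\cosh[\beta(s-\frac12)]}{\sinh(\beta/2)} .
\end{equation}
The overlaps $Q_s$ and $R_{1/2}$ are thermal correlators of two and four alternating factors $e^{\pm iK}$. Wick's theorem gives
\begin{align}\label{eq:wick}
\ln Q_s&=\Gamma(s)-\Gamma(0),\nonumber\\
\ln R_{1/2}&=4\Gamma(\tfrac14)-2\Gamma(0)-2\Gamma(\tfrac12).
\end{align}
Hence $\ln Q=-d^2\tanh(\beta/4)$ and $\ln R_{1/2}=-2d^2\tanh(\beta/8)$. As $\hbar\to0$,
\begin{equation}
-\ln Q\to\frac{D^2}{8v},\qquad
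\gamma\equiv\ln\frac{Q}{R_{1/2}}\sim\frac{D^2\hbar^2}{512v^3}.
\end{equation}
The broadcasting exponent thus stays finite, and tends to the classical Chernoff distance of $P_\pm$.

We also need a lower bound on $E_n$ that is uniform in $\hbar$. Under $\pi_{1/2}\on$, the variable $\ell=\ln(f\on/g\on)$ has, by (\ref{eq:wick}), the generating function
\begin{equation}
\langle e^{t\ell}\rangle=(Q_{1/2+t}/Q)^n=e^{2\nu(\cosh\beta t-1)}
\end{equation}
for $|t|<\frac12$, where $\nu=nd^2/[2\sinh(\beta/2)]=O(n/\hbar^2)$. So $\ell/\beta$ is distributed as the difference of two independent Poisson variables of mean $\nu$. By Chebyshev's inequality, each has probability at least $3/4$ on a set of at most $4\sqrt\nu+1$ integers. By the Cauchy--Schwarz inequality, they coincide with probability at least $9/[16(4\sqrt\nu+1)]$. Keeping only the terms with $\ell=0$ in (\ref{eq:NS}), we find
\begin{equation}
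E_n\ge\frac{9\,Q^n}{64(4\sqrt\nu+1)},\qquad
\frac{\kappa_n}{E_n}=O\Big(\frac{\sqrt n}{\hbar}e^{-n\gamma}\Big).
\end{equation}
The last ratio vanishes when $n\hbar^2/\ln(1/\hbar)\to\infty$, and (I) gives the second line of (\ref{eq:cross}).

For the first line, note that the Wigner functions of $\rho_\pm$ have variance $V=v+\hbar/2$. Let $|\varphi_q\rangle$ be the pure Gaussian state centered at $(q,0)$, with momentum variance $V$ and position variance $\hbar^2/4V$. Then $\rho_\pm$ is the mixture of these states over a normal variable $q$ of mean $\pm D/2$ and variance $V'=V-\hbar^2/4V$. This is a reverse test in the sense of Matsumoto \cite{Mats}. Put
\begin{equation}
\mu=\frac D2\sqrt{\frac nV},\qquad\mu'=\frac D2\sqrt{\frac n{V'}} .
\end{equation}
The rescaled mean of $q_1,\dots,q_n$ is a sufficient statistic with law $\mathcal N(\pm\mu',1)$. From one sample of it we can generate $q_1,\dots,q_n$, and so prepare the marginal $\rho_\pm\on$ at any number of receivers. In particular $E_n\ge\Phi(-\mu')$, where $\Phi$ is the standard normal distribution function.

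Measuring the $n$ positions yields a rescaled mean $X$ with the slightly noisier law $\mathcal N(\pm\mu,1)$. Let $\chi$ be the increasing map that carries the law of $|X|$ to that of the modulus of an $\mathcal N(\mu',1)$ variable. Since $\mu'>\mu$, we have $\chi(z)\ge z$. Our machine feeds $Y={\rm sgn}(X)\chi(|X|)$ into the preparation just described. The modulus of $Y$ has the required law. Given $|X|=z$, its sign is wrong with probability $(1+e^{2\mu z})^{-1}$, which is at least the required value $(1+e^{2\mu'\chi(z)})^{-1}$. The total variation distance from $\mathcal N(\pm\mu',1)$ is the average of this excess, namely $\Phi(-\mu)-\Phi(-\mu')$, and it bounds $\eps_n$. Using the normal tail estimate $\Phi'(z)\le(1+z)\Phi(-z)$ for $z\ge0$, we obtain
\begin{equation}
\frac{\eps_n}{E_n}\le\frac{\Phi(-\mu)}{\Phi(-\mu')}-1
\le e^{(\mu'-\mu)(1+\mu')}-1 .
\end{equation}
Here $\mu'-\mu=O(\sqrt n\,\hbar^2)$ and $\mu'=O(\sqrt n)$, so the exponent is $O(n\hbar^2)$. This completes the proof of (\ref{eq:cross}).

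In summary, broadcasting many copies of two noncommuting states has the same error exponent as identifying them. When $R<Q$ the errors themselves agree asymptotically, for any finite family, and serving two receivers is no easier than serving arbitrarily many. The Gaussian model shows that the limits $n\to\infty$ and $\hbar\to0$ do not commute: however weak the noncommutativity, it imposes the full identification error once enough copies are involved.

The single-shot bound (I) is informative only when $\kappa\ll E$, so it does not determine the error for one copy of an arbitrary pair. We have also left open the prefactor when $R=Q$, and the exponent for families in which every pair attaining $Q$ commutes.

\begin{thebibliography}{99}
\bibitem{noClo}
W. K. Wootters and W. H. Zurek, Nature {\bf 299}, 802 (1982); D. Dieks, Phys. Lett. A {\bf 92}, 271 (1982).
\bibitem{BCFJS}
H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, and B. Schumacher, Phys. Rev. Lett. {\bf 76}, 2818 (1996).
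\bibitem{Lindblad}
G. Lindblad, Lett. Math. Phys. {\bf 47}, 189 (1999). For a recent account see H. Maassen and B. K\"ummerer, arXiv:2607.02408.
\bibitem{KH}
A. Kalev and I. Hen, Phys. Rev. Lett. {\bf 100}, 210502 (2008), arXiv:0704.1754.
\bibitem{DPP}
A. Daffertshofer, A. R. Plastino, and A. Plastino, Phys. Rev. Lett. {\bf 88}, 210601 (2002).
\bibitem{BBLW}
H. Barnum, J. Barrett, M. Leifer, and A. Wilce, Phys. Rev. Lett. {\bf 99}, 240501 (2007).
\bibitem{vN}
K. Kaniowski, K. Lubnauer, and A. \L uczak, Q. J. Math. {\bf 66}, 191 (2015); Y. Kuramochi, arXiv:1710.01599.
\bibitem{LW}
M. Lemm and M. M. Wilde, Phys. Rev. A {\bf 96}, 012304 (2017).
\bibitem{Piani}
M. Piani, arXiv:1608.02650.
\bibitem{pure}
D. Bru\ss\ {\it et al.}, Phys. Rev. A {\bf 57}, 2368 (1998); A. Chefles and S. M. Barnett, Phys. Rev. A {\bf 60}, 136 (1999).
\bibitem{sym}
G. M. D'Ariano, C. Macchiavello, and P. Perinotti, Phys. Rev. Lett. {\bf 95}, 060503 (2005); M. Gu\c t\u a and K. Matsumoto, Phys. Rev. A {\bf 74}, 032305 (2006).
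\bibitem{copy}
M. Fanizza, D. Grinko, T. Scharnhorst, and J. Spilecki, arXiv:2608.27298; S. Jeon, V. Sohn, and C. Oh, arXiv:2608.24484.
\bibitem{FW}
J. Fei and J. Wang, arXiv:2609.35986. For bounds on cloning two mixed states see A. E. Rastegin, arXiv:quant-ph/0208159 and arXiv:quant-ph/0301132.
\bibitem{many}
J. Bae and A. Ac\'in, Phys. Rev. Lett. {\bf 97}, 030402 (2006); G. Chiribella and G. M. D'Ariano, Phys. Rev. Lett. {\bf 97}, 250503 (2006); F. G. S. L. Brand\~ao, M. Piani, and P. Horodecki, Nat. Commun. {\bf 6}, 7908 (2015).
\bibitem{Helstrom}
C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{AD}
K. M. R. Audenaert and N. Datta, J. Math. Phys. {\bf 56}, 022202 (2015).
\bibitem{Aud}
K. M. R. Audenaert {\it et al.}, Phys. Rev. Lett. {\bf 98}, 160501 (2007).
\bibitem{NS}
M. Nussbaum and A. Szko\l a, Ann. Statist. {\bf 37}, 1040 (2009).
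\bibitem{Douglas}
R. G. Douglas, Proc. Amer. Math. Soc. {\bf 17}, 413 (1966). Our use of it is related to the smoothing lemma of N. Datta and R. Renner, IEEE Trans. Inf. Theory {\bf 55}, 2807 (2009).
\bibitem{Ogata}
Y. Ogata, Lett. Math. Phys. {\bf 97}, 339 (2011), which covers infinite dimension.
\bibitem{Li}
K. Li, Ann. Statist. {\bf 44}, 1661 (2016), for finite dimension; see also K. M. R. Audenaert and M. Mosonyi, J. Math. Phys. {\bf 55}, 102201 (2014).
\bibitem{pairwise}
H.-C. Cheng and P.-C. Liu, arXiv:2606.06246; K.-Y. Lee and L. Lami, arXiv:2609.28440. These bound the error for $k$ states by a dimension-independent multiple of the sum of the pairwise errors.
\bibitem{fid}
Let $F_i=\|\sqrt{\rho_i}\sqrt{\rho_i'}\|_1^2$ and $\delta=\sum_iw_i(1-F_i)$. Polar decomposition gives a contraction $L_i$ with $\Tr W_i^\dag\sqrt{w_i\rho_i}L_i=w_i\sqrt{F_i}$. The row $G_i=\sqrt{F_iw_i\rho_i}L_i$ obeys $\|W_i-G_i\|_2^2\le w_i(1-F_i)$, so (\ref{eq:split}) and (\ref{eq:key}) still hold. The same splitting at the second receiver gives $\eta\le2(E+\delta_2)$, and concavity of the fidelity gives $\eps\le E$. Only the constant in (I) changes.
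\bibitem{disturb}
C. A. Fuchs and A. Peres, Phys. Rev. A {\bf 53}, 2038 (1996); F. Buscemi and M. F. Sacchi, arXiv:quant-ph/0610196. Operations that leave mixed states exactly undisturbed were characterized by M. Koashi and N. Imoto, Phys. Rev. A {\bf 66}, 022318 (2002).
\bibitem{Hoeffding}
M. Hayashi, Phys. Rev. A {\bf 76}, 062301 (2007); H. Nagaoka, arXiv:quant-ph/0611289.
\bibitem{WB}
T. A. Walker and S. L. Braunstein, Phys. Rev. Lett. {\bf 98}, 080501 (2007).
\bibitem{Mats}
K. Matsumoto, arXiv:1311.4722.
\end{thebibliography}
\end{document}
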